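\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_{k}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}

\title{Existence and range of partial balayage\\ for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partial balayage for the Helmholtz equation, unlike its classical counterpart, need not exist. We characterize its existence by a test against first Dirichlet eigenfunctions. The main step is to show that mass swept onto a density of contrast $\kappa$, at wave number $k$, travels no further than $Ck^{-1}\kappa^{1/4}\log(2\kappa)$. This order is best possible, including the logarithm. These results settle three conjectures of Gardiner and Sj\"odin, and determine exactly when the associated Hele-Shaw type evolution can start and when it must stop.
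\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 35J05, 31B15, 35R35.\newline
Keywords: Helmholtz equation, partial balayage, quadrature domain, Hele-Shaw flow}}

Let $\mu$ be a (positive) compactly supported measure on $\R^N$, where $N\geq2$, and let $m$ be Lebesgue measure. The partial balayage of Gustafsson and Sakai \cite{GuSa} spreads $\mu$ out until it nowhere exceeds a prescribed density, while leaving its Newtonian potential unchanged near infinity. This can always be done. Kow, Larson, Salo and Shahgholian \cite{KLSS} introduced a corresponding process for the operator
\[
L=\Delta+k^2\qquad(k>0),
\]
and Gardiner and Sj\"odin \cite{GS} extended it to a much wider class of measures. Here the process can fail, because sweeping increases the total mass. Our aim is to determine when it succeeds and how far it can move the mass.

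By a \textit{density} we mean a Borel function $\rho$ on $\R^N$ such that $a\leq\rho\leq\kappa a$ for some $a>0$ and $\kappa\geq1$. We then say that $\rho$ has \textit{contrast} at most $\kappa$, and we identify $\rho$ with $\rho m$. As in \cite{GS}, let $U_k^\mu$ be the convolution of $\mu$ with a fixed real radial fundamental solution of $-L$, and let
\[
\F^\rho(\mu)=\{v\in\mathcal D'(\R^N):-Lv\leq\rho,\ v\leq U_k^\mu,\ \{v<U_k^\mu\}\text{ is bounded}\}.
\]
When this collection is nonempty it has a largest member $V_{k,\rho}^\mu$. The \textit{partial balayage} of $\mu$ onto $\rho$ is then $-LV^\mu_{k,\rho}$, and we write
\[
u_{k,\rho}^\mu=U_k^\mu-V_{k,\rho}^\mu,\qquad\omega_k^\rho(\mu)=\{u_{k,\rho}^\mu>0\}.
\]
Theorems 1.1 and 1.2 of \cite{GS}, and their weighted versions, describe the structure of this measure and show that $\lambda_1(\omega_k^\rho(\mu))\geq k^2$, where $\lambda_1$ denotes the first Dirichlet eigenvalue. They assume that $\F^\rho(\mu)\neq\emptyset$. A sufficient condition for this, due to Larson, is that $\rho\geq1$ and $\mu$ gives suitably small mass to all balls of some fixed radius \cite[Proposition 3.3]{GS}. Exact conditions were found in \cite[Section 5]{GS} for certain radial measures. Related variational and multiphase problems are treated in \cite{KSS,KS,KSSj}.

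Our first result gives an exact condition for all $\mu$ and $\rho$. A bounded domain $D$ will be called \textit{critical} if $\lambda_1(D)=k^2$, and $h_D$ will then denote a positive first eigenfunction of $D$. A function $s$ is $k$-\textit{metasubharmonic} if $Ls\geq0$. We always use its upper semicontinuous representative given by limits of means over small balls. Let $\mathcal S$ be the cone of nonnegative integrable $k$-metasubharmonic functions on $\R^N$.

\begin{theorem}\label{exist}
Let $\rho$ be a density and $\mu$ be a compactly supported measure. The following are equivalent:\newline
(a) $\F^\rho(\mu)\neq\emptyset$;\newline
(b) $Lw\leq\rho-\mu$ for some nonnegative $w\in L^1_{\rm loc}(\R^N)$;\newline
(c) $\int s\,d\mu\leq\int s\rho\,dm$ for every $s\in\mathcal S$;\newline
(d) $\int_Dh_D\,d\mu\leq\int_Dh_D\rho\,dm$ for every critical domain $D$.
\end{theorem}

Suppose, for example, that $\mu$ is a finite sum of point masses. Then $\mu$ has a quadrature domain for $k$-metasubharmonic functions if and only if (d) holds with $\rho=1$. Indeed, the quadrature inequality implies (c), while (a) yields a quadrature domain by \cite[Theorem 1.4]{GS}.

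The proof of Theorem \ref{exist} depends on an a priori bound for $\omega_k^\rho(\mu)$. It was conjectured in Remark 3.19 of \cite{GS}, and for increasing sequences of measures in Remark 3.14, that this set lies in a ball determined by $\rho$ and any given compact set containing $\supp(\mu)$. For constant $\rho$ this was proved there by the moving plane method. We establish both conjectures, with a bound of optimal order that involves only the distance to the support.

\begin{theorem}\label{range}
There are constants $C,c>0$, depending only on $N$, such that the following hold for all $k>0$ and $\kappa\geq1$.\newline
(a) If $\rho$ has contrast at most $\kappa$ and $\F^\rho(\mu)\neq\emptyset$, then
\[
\mathrm{dist}(x,\supp(\mu))\leq Ck^{-1}\kappa^{1/4}\log(2\kappa)\qquad(x\in\omega_k^\rho(\mu)).
\]
(b) There exist such $\rho$ and $\mu$, and a point $x\in\omega_k^\rho(\mu)$, for which this distance is at least $ck^{-1}\kappa^{1/4}\log(2\kappa)$.
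\end{theorem}

We turn next to domain evolution. Theorems 1.5 and 4.1 of \cite{GS} concern the measures $\mu_t=t\eta+\rho|_\Omega$, where $\eta$ is a source in $\Omega$. They assume that
\begin{equation}\label{hyp}
\overline\Omega\subset D\text{ for some bounded open set }D\text{ with }\lambda_1(D)\geq k^2,
\end{equation}
and show that the times $t>0$ for which $\F^\rho(\mu_t)\neq\emptyset$ form a bounded interval. That this interval contains its right endpoint was proved for constant $\rho$ and conjectured in general \cite[Remark 4.2]{GS}. We will confirm this, identify the endpoint, and replace (\ref{hyp}) by a necessary and sufficient condition. For this we need a variant of $\lambda_1$ that is familiar from shape optimization. If $E$ is a bounded Borel set, let
\[
\Lambda(E)=\inf\left\{\frac{\int|\nabla v|^2dm}{\int v^2dm}:v\in W^{1,2}(\R^N)\setminus\{0\},\ v=0\text{ a.e. on }E^c\right\},
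\]
where $\inf\emptyset=\infty$. For open sets $\Lambda\leq\lambda_1$, with equality if the boundary is Lipschitz.

\begin{theorem}\label{HS}
Let $\rho$ be a density, $\Omega$ be a nonempty bounded open set, and $\eta$ be a finite measure on $\Omega$ that charges each of its components. Let $\mu_t=t\eta+\rho|_\Omega$ $(t\geq0)$ and
\[
T=\inf\left\{\frac{\int_{D\setminus\Omega}h_D\rho\,dm}{\int_Dh_D\,d\eta}:D\text{ is critical and }\eta(D)>0\right\}.
\]
(a) We have $T<\infty$, and $\F^\rho(\mu_t)\neq\emptyset$ if and only if $t\leq T$.\newline
(b) Let $\Omega_0=\Omega$ and $\Omega_t=\omega_k^\rho(\mu_t)$ $(0<t\leq T)$. If $t\in[0,T]$, then
\[
t<T\quad\text{if and only if}\quad\Lambda(\Omega_t)>k^2.
\]
In particular, $T>0$ if and only if $\Lambda(\Omega)>k^2$, and in that case $\Lambda(\Omega_T)\leq k^2\leq\lambda_1(\Omega_T)$.
\end{theorem}

One might expect that the evolution always ends with $\lambda_1(\Omega_T)=k^2$. This is false, even when $\rho=1$, the source is a point mass, and $\Omega$ is a domain satisfying (\ref{hyp}). We will deduce this in Corollary \ref{slit} from the following converse to Theorem 1.2 of \cite{GS}.

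\begin{theorem}\label{converse}
Let $W$ be a bounded domain that is regular for the Dirichlet problem, and let $z\in W$. If $\lambda_1(W)\geq k^2$, then there exist $t>0$ and a domain $\Omega$ such that $z\in\Omega\subset W$, $m(W\cap\partial\Omega)=0$ and $W=\omega_k^1(t\delta_z+m|_\Omega)$.
\end{theorem}

Section \ref{prelim} contains preparatory material. Theorems \ref{range}(a) and \ref{exist} are proved in Sections \ref{Srange} and \ref{Sexist}, respectively, and Theorems \ref{HS} and \ref{converse} in Section \ref{SHS}. The example needed for Theorem \ref{range}(b) is constructed in Section \ref{Ssharp}.

\section{Metasubharmonic functions and critical domains}\label{prelim}

Integrals are with respect to $m$ unless another measure is shown. We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $R_k$ for the radius of a critical ball. Thus $R_k=R_1/k$ and $R_1>2$. If $s$ is $k$-metasubharmonic near $\overline B_r(x)$, then
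\begin{equation}\label{mean}
s(x)\leq\frac1{c_k(r)}\int_{B_r(x)}s\qquad(0<r\leq R_k),
\end{equation}
where $c_k(r)=(2\pi r/k)^{N/2}J_{N/2}(kr)$ is comparable to $r^N$ on this range \cite[Proposition 2.2]{GS}. The maximum principle for $L$ holds on a bounded open set $D$ when $\lambda_1(D)>k^2$. Also, $\lambda_1(D)\geq\lambda$ if $\Delta\psi+\lambda\psi\leq0$ for some positive function $\psi$ on $D$ (see \cite[Propositions 2.6 and 2.8]{GS}).

The next result collects Theorems 3.2 and 3.10 and Lemmas 3.4, 3.9 and 3.11 of \cite{GS}, in the form in which we will use them.

\begin{proposition}\label{known}
(a) Suppose that $\F^\rho(\mu)\neq\emptyset$. Then $\omega=\omega_k^\rho(\mu)$ is bounded and open,
\[
Lu_{k,\rho}^\mu=(\rho-\mu)|_\omega,\qquad\mu\leq\rho\text{ on }\omega^c,\qquad\lambda_1(\omega)\geq k^2,
\]
and $(\mu-\rho)^+$ charges each component of $\omega$. If $\nu\leq\mu$, then $u_{k,\rho}^\nu$ exists and $u_{k,\rho}^\nu\leq u_{k,\rho}^\mu$.\newline
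(b) Let $W$ be a bounded open set with $\mu(W^c)=0$ and $\lambda_1(W)\geq k^2$. If $U_k^\mu-U_k^{\rho|_W}$ is positive on $W$ and zero elsewhere, then $\F^\rho(\mu)\neq\emptyset$ and $\omega_k^\rho(\mu)=W$.
\end{proposition}

Clearly $\F^\rho(\mu)\neq\emptyset$ if and only if $Lw\leq\rho-\mu$ for some compactly supported $w\geq0$.

\begin{lemma}\label{pair}
Let $s\in\mathcal S$.\newline
(a) Then $\sup s\leq c_k(R_k)^{-1}\int s$ and $\int|\nabla s|^2\leq k^2\int s^2$.\newline
(b) Suppose that $0\leq w\in L^1_{\rm loc}(\R^N)$ and $Lw\leq g-\nu$, where $g\in L^\infty$ and $\nu$ is a finite measure. If $w$ or $s$ has compact support, then $\int s\,d\nu\leq\int sg$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{mean}). Radial mollification gives smooth functions $s_j\in\mathcal S\cap W^{2,2}$ that converge to $s$ boundedly, pointwise and in $L^1$. It remains to let $j\to\infty$ in the inequalities
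\[
\int|\nabla s_j|^2=-\int s_j\Delta s_j\leq k^2\int s_j^2,\qquad0\leq\int wLs_j\leq\int s_jg-\int s_j\,d\nu.
\]
\end{proof}

\begin{lemma}\label{eig}
(a) If $D$ is critical, then the zero extension of $h_D$ agrees almost everywhere with a member of $\mathcal S$.\newline
(b) If $E$ is a bounded open set and $\Lambda(E)\leq k^2$, then there exists $s\in\mathcal S$ that vanishes a.e. on $E^c$ and is positive on some component of $E$.\newline
(c) Let $g\geq0$ be a bounded Borel function with a positive lower bound outside some ball. If $\Lambda(\{g=0\})>k^2$, then there exists $c>0$ such that $\int sg\geq c\int s$ for all $s\in\mathcal S$.
\end{lemma}

\begin{proof}
For (a) and (b), let $s\geq0$ minimize the relevant Rayleigh quotient, let $\lambda\leq k^2$ be the minimum, and put $Q(v)=\int(|\nabla v|^2-\lambda v^2)$. If $0\leq\varphi\in C_c^\infty(\R^N)$ and $\varepsilon>0$, then $(s-\varepsilon\varphi)^+$ lies in the space over which we minimize, and $(s-\varepsilon\varphi)^-\leq\varepsilon\varphi$. Hence $Q(s-\varepsilon\varphi)\geq-\lambda\varepsilon^2\int\varphi^2$. Since $Q(s)=0$, the terms of first order in $\varepsilon$ show that $\Delta s+\lambda s\geq0$ on $\R^N$, so $s\in\mathcal S$. In case (b) we also have $\Delta s=-\lambda s\leq0$ in $E$, so $s$ is positive on any component where it is not identically zero.

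If (c) fails, there exist $s_n\in\mathcal S$ with $\int s_n=1$ and $\int s_ng\to0$. This sequence is bounded in $L^\infty$ and $W^{1,2}$, by Lemma \ref{pair}(a), and tends to $0$ in $L^1$ outside a ball. By Rellich's theorem a subsequence converges in $L^1\cap L^2$, and weakly in $W^{1,2}$, to some $s\geq 0$. Then $\int s=1$, $\int sg=0$ and $\int|\nabla s|^2\leq k^2\int s^2$, whence $\Lambda(\{g=0\})\leq k^2$.
\end{proof}

We recall that a quasicontinuous function in $W^{1,2}(\R^N)$ belongs to $W_0^{1,2}(G)$ if and only if it vanishes quasi-everywhere outside the open set $G$ (see \cite[Theorem 9.1.3]{AH}).

\begin{lemma}\label{between}
Let $\omega\subset G$ be bounded open sets with $\lambda_1(G)\leq k^2\leq\lambda_1(\omega)$, and let $r>0$. Then there is a critical domain $D\subset G$ such that $\mathrm{dist}(x,\omega^c)\leq r$ for all $x\in\partial D$.
\end{lemma}

\begin{proof}
We cover $\overline G\setminus\omega$ by finitely many balls $B_r(x_i)$ with $x_i\notin\omega$, and define $G_\theta=G\setminus\bigcup_i\overline B_\theta(x_i)$ for $0\leq\theta\leq r$. Points are polar, so $\lambda_1(G_0)\leq k^2$. Also $\lambda_1(G_r)\geq k^2$, since $G_r\subset\omega$.

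The increasing function $\theta\mapsto\lambda_1(G_\theta)$ is right continuous, because $G_\theta=\bigcup_{\theta'>\theta}G_{\theta'}$. As $\theta'\nearrow\theta$, normalized first eigenfunctions of $G_{\theta'}$ converge along a subsequence, in $L^2$ and weakly in $W_0^{1,2}(G)$. The limit vanishes a.e. on each ball $B_\theta(x_i)$, hence quasi-everywhere on its closure, and so lies in $W_0^{1,2}(G_\theta)$. This gives left continuity. Thus $\lambda_1(G_\theta)=k^2$ for some $\theta$, and we take $D$ to be a component of $G_\theta$ with this first eigenvalue.
\end{proof}

\section{The range of partial balayage}\label{Srange}

In this section $C$ and $c$ denote positive constants that depend only on $N$. In view of Proposition \ref{known}(a), Theorem \ref{range}(a) follows on applying the next result to $x\mapsto k^2a^{-1}u_{k,\rho}^\mu(x_0+x/k)$, where $a\leq\rho\leq\kappa a$, $x_0\in\omega_k^\rho(\mu)$ and $d=k\,\mathrm{dist}(x_0,\supp(\mu))$.

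\begin{proposition}\label{local}
Let $k=1$ and $\kappa\geq1$. Let $u\geq0$ be continuous on $B_d$, let $\omega=\{u>0\}$, and suppose that $f=Lu$ satisfies $\chi_\omega\leq f\leq\kappa\chi_\omega$. If $\lambda_1(\omega)\geq1$ and $u(0)>0$, then $d\leq C\kappa^{1/4}\log(2\kappa)$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ and $d$ exceed any given dimensional constant. By elliptic regularity, $u\in C^1\cap W^{2,2}_{\rm loc}$. We will show that $M(r)=\int_{B_r}u^2$ grows at most polynomially, and yet doubles whenever $r$ increases by a certain multiple of $\kappa^{1/4}$.

\medskip\noindent\textit{Step 1: bounds for $M$.} The function $u$ is metasubharmonic, and $u-\kappa|\cdot-x|^2/(2N)$ is superharmonic. Hence, if $\overline B_{2r}(x)\subset B_d$ and $|y|\leq r\leq R_1$, then
\begin{equation}\label{harn}
u(x+y)\leq Cr^{-N}\int_{B_{2r}(x)}u\leq C(u(x)+\kappa r^2).
\end{equation}
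Since $\lambda_1(\omega)\geq1$, each closed ball of radius $R_1$ in $B_d$ contains a zero of $u$. Thus $u\leq C\kappa$ on $B_{d-3R_1}$.

The usual nondegeneracy argument (cf. \cite{Caf}) shows that $\max_{\overline B_1}u\geq1/(4N)$. Indeed, otherwise $\Delta u\geq1/2$ on $\omega\cap B_1$, and $u-|x|^2/(4N)$ would be subharmonic on that set, positive at $0$ and nonpositive on the boundary. Using (\ref{mean}) we conclude that
\begin{equation}\label{growth}
c\leq M(r)\leq C\kappa^2r^N\qquad(2\leq r\leq d-3R_1).
\end{equation}

Now let $\delta=\kappa^{-1/2}$ and $\ell=A\kappa^{1/4}$, where $A\geq1$ is a dimensional constant to be chosen. We claim that
\begin{equation}\label{double}
M(r+4\ell)>2M(r)\qquad(2\leq r\leq d-3R_1-4\ell).
\end{equation}
This will suffice. For, if $n$ is the largest integer with $2+4n\ell\leq d-3R_1$, then (\ref{growth}) and (\ref{double}) give $2^n\leq C\kappa^2(2+4n\ell)^N$, whence $n\leq C\log(2\kappa)$.

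Suppose, then, that (\ref{double}) fails for some $r$. We write $M=M(r)$ and $B^j=B_{r+j\ell}$. For $0\leq j\leq3$ we choose $\zeta_j\in C_c^\infty(B^{j+1})$ with $0\leq\zeta_j\leq1$, $\zeta_j=1$ on $B^j$ and $|\nabla\zeta_j|^2+|\Delta\zeta_j|\leq C\ell^{-2}$. The constants below are independent of $A$.

\medskip\noindent\textit{Step 2: use of the eigenvalue bound.} For $w\in W^{2,2}_{\rm loc}$ and a test function $\zeta$ we have the standard identity (cf. \cite{Ag})
\begin{equation}\label{ident}
\int|\nabla(\zeta w)|^2-\int\zeta^2w^2=\int w^2|\nabla\zeta|^2-\int\zeta^2wLw.
\end{equation}
The left side is nonnegative when $w=u$, since $\zeta u\in W_0^{1,2}(\omega)$. Taking $\zeta=\zeta_3$ we obtain
\begin{equation}\label{energy}
\int_{B^3}uf\leq CM\ell^{-2},\qquad\int_{B^3}|\nabla u|^2\leq CM.
\end{equation}
From now on $\zeta=\zeta_0$. By (\ref{ident}) and (\ref{energy}), $\int|\nabla(\zeta u)|^2\geq M-CM\ell^{-2}$. As $\ell$ is large, it follows that $\int\zeta^2|\nabla u|^2\geq M/2$, so there is a coordinate vector $e$ for which
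\begin{equation}\label{dir}
\int\zeta^2(\partial_eu)^2\geq\frac M{2N}.
\end{equation}
Since $u\leq uf$, we also have
\[
\int_{B^2}f\leq\int uL\zeta_2\leq C\int_{B^3}u\leq CM\ell^{-2}.
\]
Let $u_y=u(\cdot+y)$ and $f_y=f(\cdot+y)$. If $|y|\leq\delta$, then $u_{\pm y}\leq C(u+1)$ on $B^2$, by (\ref{harn}). Therefore
\begin{equation}\label{cross}
\int_{B^1}(u_yf+uf_y)\leq\int_{B^2}(u_y+u_{-y})f\leq CM\ell^{-2}\qquad(|y|\leq\delta).
\end{equation}

\medskip\noindent\textit{Step 3: a difference quotient.} Let $w=u_y-u$, where $|y|\leq\delta$. Then $\int_{B^1}w^2\leq C\delta^2M$ by (\ref{energy}), and $-wLw\leq u_yf+uf_y$. Thus (\ref{ident}) and (\ref{cross}) give $\int\zeta^2|\nabla w|^2\leq CM(\delta^2+\ell^{-2})$. The function
\[
v=\frac{u_{\delta e}-u}{\delta}=\int_0^1\partial_eu_{t\delta e}\,dt
\]
therefore satisfies
\[
\int_{B^1}v^2\leq CM,\qquad\int\zeta^2(v-\partial_eu)^2\leq CM(\delta^2+\ell^{-2}).
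\]
We define $J=u\nabla v-v\nabla u$, so that $J\cdot e=\partial_e(uv)-2v\,\partial_eu$. An integration by parts and (\ref{dir}) show that, since $\kappa$ is large,
\begin{equation}\label{Jlow}
\int\zeta^2|J|\geq2\int\zeta^2v\,\partial_eu-\int u|v||\nabla(\zeta^2)|\geq\frac MN-CM(\delta+\ell^{-1})\geq\frac M{2N}.
\end{equation}
On the other hand, $\dv J=(uf_{\delta e}-u_{\delta e}f)/\delta$, so (\ref{cross}) yields
\begin{equation}\label{divJ}
\int\zeta^2|\dv J|\leq\frac{CM}{\delta\ell^2}=\frac{CM}{A^2}.
\end{equation}

\medskip\noindent\textit{Step 4: the angle function.} The last two estimates are incompatible, because $J$ is a multiple of the gradient of a bounded function. To see this, let $\varepsilon>0$ and
\[
p=(u+\varepsilon)^2+v^2,\qquad\theta=\arctan\frac v{u+\varepsilon},\qquad J_\varepsilon=J+\varepsilon\nabla v=p\nabla\theta.
\]
Since $|\theta|\leq\pi/2$, the quantity $X=\int\zeta^2p|\nabla\theta|^2$ satisfies
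\[
X=-\int\theta\,\dv(\zeta^2J_\varepsilon)\leq\frac\pi2\int\zeta^2|\dv J_\varepsilon|+\pi X^{1/2}\left(\int p|\nabla\zeta|^2\right)^{1/2}.
\]
Hence
\[
\left(\int\zeta^2|J_\varepsilon|\right)^2\leq X\int\zeta^2p\leq\left(\pi\int\zeta^2|\dv J_\varepsilon|+\pi^2\int p|\nabla\zeta|^2\right)\int\zeta^2p.
\]
Letting $\varepsilon\to0$ and using (\ref{Jlow}) and (\ref{divJ}), we obtain $M^2\leq CM^2/A^2$. This is false when $A$ is large enough, so (\ref{double}) holds.
\end{proof}

\begin{corollary}\label{closed}
Suppose that $0<a\leq\rho_n\leq b$, that the measures $\mu_n$ are supported in a fixed compact set, and that $\rho_n\to\rho$ and $\mu_n\to\mu$ as distributions. If $\F^{\rho_n}(\mu_n)\neq\emptyset$ for each $n$, then $\F^\rho(\mu)\neq\emptyset$.
\end{corollary}

\begin{proof}
By Theorem \ref{range}(a) the functions $u_n=u_{k,\rho_n}^{\mu_n}$ vanish outside a fixed ball $B$. Integrating the equation in Proposition \ref{known}(a) we see that $k^2\int u_n\leq b\,m(B)$. A subsequence thus converges weakly to a compactly supported measure $w\geq0$ with $Lw\leq\rho-\mu$. Since $\Delta w$ is a signed measure, $w$ is an integrable function, and $U_k^\mu-w\in\F^\rho(\mu)$.
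\end{proof}

\section{Existence of partial balayage}\label{Sexist}

\begin{proof}[Proof of Theorem \ref{exist}]
Clearly (a) implies (b). Lemmas \ref{pair}(b) and \ref{eig}(a) show that (a) implies (c), and that each of (b) and (c) implies (d).

Now suppose that (d) holds. Translates of critical domains are critical, so (d) persists when $\mu$ and $\rho$ are convolved with the same mollifier. By Corollary \ref{closed} we may therefore assume that $\mu$ and $\rho$ are bounded continuous functions. Let
\[
f=\rho-\mu,\qquad\gamma=-\inf\left\{\int sf:s\in\mathcal S,\ \int s=1\right\}.
\]

We first show that $\F^{\rho+t}(\mu)\neq\emptyset$ when $t>\gamma^+$. In the space $C_0$ of continuous functions that vanish at infinity, consider the convex sets
\[
\mathcal O=\{g\in C_0:g<f+t\},\qquad\mathcal C=\{Lw+p:0\leq w\in C_c^\infty,\ 0\leq p\in C_0\}.
\]
The set $\mathcal O$ contains $-f^-$, and is open because $f+t\geq t$ outside a compact set. If $\F^{\rho+t}(\mu)=\emptyset$, then $\mathcal O$ is disjoint from the cone $\mathcal C$. We now use the Hahn--Banach theorem, as in the classical theory of balayage orders (cf. \cite{Str}). It yields a nonzero finite signed measure $s$ that is nonnegative on $\mathcal C$ and nonpositive on $\mathcal O$. The first property says that $s\geq0$ and $Ls\geq0$, so $s\in\mathcal S$. The second implies that $\int s(f+t)\leq0$, since $f+t$ is a bounded pointwise limit of members of $\mathcal O$. This contradicts the inequality $t>\gamma$.

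By Corollary \ref{closed}, $\F^{\rho+\gamma^+}(\mu)\neq\emptyset$, so it only remains to prove that $\gamma\leq0$. Suppose that $\gamma>0$, and let $u=u_{k,\rho+\gamma}^\mu$ and $\omega=\{u>0\}$. By Proposition \ref{known}(a), $u$ is continuous with compact support, and
\[
f+\gamma=Lu+g\quad\text{a.e.,}\qquad\text{where }g=(f+\gamma)^+\chi_{\omega^c}.
\]
Lemma \ref{pair}(b) shows that $\int sLu\geq0$, and so $\int sg\leq\int s(f+\gamma)$, for all $s\in\mathcal S$. It now follows from the definition of $\gamma$ and Lemma \ref{eig}(c) that the bounded set $E=\{g=0\}$, which contains $\omega$, satisfies $\Lambda(E)\leq k^2$.

Let $v$ be a compactly supported quasicontinuous minimizer for $\Lambda(E)$, and let $\varepsilon>0$. We choose a bounded open set $G$ containing $E\cup\{v\neq0\}$ such that $m(G\setminus E)<\varepsilon$. Then $v\in W_0^{1,2}(G)$, so $\lambda_1(G)\leq k^2\leq\lambda_1(\omega)$. By Lemma \ref{between} there is a critical domain $D\subset G$ such that $u\leq\varepsilon$ on $\partial D$. We extend $h_D$ by zero and normalize it so that $\int h_D=1$. Then $h_D\leq1/c_k(R_k)$, and $Lh_D$ is a positive measure on $\partial D$ of total mass $k^2$. Hence, by (d),
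\[
\gamma\leq\int h_D(f+\gamma)=\int u\,d(Lh_D)+\int_{G\setminus E}h_Dg\leq\varepsilon\left(k^2+\frac{\sup g}{c_k(R_k)}\right).
\]
This is impossible when $\varepsilon$ is small.
\end{proof}

\section{The lifetime of the Hele-Shaw type evolution}\label{SHS}

\begin{proof}[Proof of Theorem \ref{HS}]
Condition (d) of Theorem \ref{exist} holds for $\mu_t$ precisely when $t\leq T$, and $T<\infty$ because $\eta$ charges some ball of radius $R_k$. This proves (a).

Let $u_t=u_{k,\rho}^{\mu_t}$, so that $u_0=0$. If $0<t\leq T$, then $u_t\geq0$ and $\Delta u_t\leq-t\eta$ in $\Omega$, so $\Omega\subset\Omega_t$ by the minimum principle. Proposition \ref{known}(a) now shows that $u_t$ and $\Omega_t$ increase with $t$, that $\eta$ charges each component of $\Omega_t$, and that
\begin{equation}\label{ut}
Lu_t=\rho|_{\Omega_t}-\mu_t\qquad(0\leq t\leq T).
\end{equation}

Suppose that $\Lambda(\Omega_t)>k^2$. By Lemmas \ref{eig}(c) and \ref{pair}(a) there exists $\varepsilon>0$ such that $\varepsilon\int s\,d\eta\leq\int_{\Omega_t^c}s\rho$ for all $s\in\mathcal S$. Also $\int s\,d\mu_t\leq\int_{\Omega_t}s\rho$, by (\ref{ut}) and Lemma \ref{pair}(b). Adding these inequalities we see that $\mu_{t+\varepsilon}$ satisfies condition (c) of Theorem \ref{exist}. Hence $t<T$.

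Suppose instead that $\Lambda(\Omega_t)\leq k^2$, and let $s$ be given by Lemma \ref{eig}(b) with $E=\Omega_t$. Then $\int s\,d\eta>0$. Applying Lemma \ref{pair}(b) to $w=u_T-u_t$ we obtain
\[
(T-t)\int s\,d\eta\leq\int_{\Omega_T\setminus\Omega_t}s\rho=0,
\]
so $t=T$. The final assertion follows from the cases $t=0$ and $t=T$, together with Proposition \ref{known}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We choose $r\in(0,R_k)$ with $\overline B_r(z)\subset W$. Let $v$ be the classical Green potential of $m|_{B_r(z)}$ in $W$, extended by zero, and let $v_0=\min_{\overline B_r(z)}v$. By regularity, the sets $\{v\geq\varepsilon\}$ are compact in $W$, so $|\nabla v|$ is bounded on each of them. We can thus choose $F\in C^2[0,\infty)$ such that $F(0)=F'(0)=0$, $F''>0$ on $(0,v_0)$, $F''=0$ on $[v_0,\infty)$, and the continuous function
\[
f=F''(v)|\nabla v|^2+k^2F(v)
\]
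satisfies $0<f<1$ on $W$. Then $L(F(v))=f\chi_W-F'(v_0)\chi_{B_r(z)}$ on all of $\R^N$, as is seen by first replacing $F''$ by $0$ on $[0,\varepsilon]$ and then letting $\varepsilon\to0$. The function $U_k^{c_k(r)\delta_z}-U_k^{m|_{B_r(z)}}$ is nonnegative and vanishes outside $B_r(z)$ (see \cite[Proposition 5.1]{GS}). Adding $F'(v_0)$ times this function to $F(v)$, we obtain a function $w_0\geq F(v)$ that vanishes outside $W$ and satisfies
\[
Lw_0=f\chi_W-t\delta_z,\qquad\text{where }t=F'(v_0)c_k(r).
\]

We will now replace $f$ by a characteristic function, one layer at a time. Let $(W_j)_{j\geq1}$ be an exhaustion of $W$ by smoothly bounded open sets with $\overline W_j\subset W_{j+1}$. Put $W_0=\emptyset$ and $O_j=W_j\setminus\overline W_{j-1}$, and choose $\zeta_j\in C_c^\infty(W_{j+1})$ equal to $1$ near $\overline W_j$. Let $e_1=0$, and suppose that $e_j\in C_c(O_j)$ has been defined and $0<f+e_j<1$ on $W$.

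By subdividing into small cubes and shrinking each of them, we can approximate $(f+e_j)\chi_{O_j}$ in the weak* topology of $L^\infty$ by $\chi_{E_j}$, where $E_j$ is a finite union of disjoint closed cubes in $O_j\setminus\{z\}$. The potential operator is compact from $L^\infty(W)$ to $C^1(\overline B)$ for any ball $B$, so
\[
p_j=U_k^{(f+e_j)m|_{O_j}}-U_k^{m|_{E_j}}
\]
and its gradient can be made uniformly small on $W$. We define
\[
w_j=\zeta_jp_j,\qquad e_{j+1}=2\nabla\zeta_j\cdot\nabla p_j+p_j\Delta\zeta_j\in C_c(O_{j+1}),
\]
and choose $E_j$ so that $|w_j|\leq2^{-j-1}F(v)$ and $0<f+e_{j+1}<1$ on $W$. By construction,
\[
Lw_j=\chi_{E_j}-f\chi_{O_j}-e_j+e_{j+1}.
\]

The set $\bigcup_jE_j$ is a union of disjoint closed cubes that is locally finite in $W$. Hence $\Omega=W\setminus\bigcup_jE_j$ is a domain containing $z$, and $m(W\cap\partial\Omega)=0$. The function $u=\sum_{j\geq0}w_j$ vanishes outside $W$, and $u\geq F(v)/2>0$ on $W$. Since $\int|e_j|\leq m(O_j)\to0$, we have $Lu=m|_W-\mu$, where $\mu=t\delta_z+m|_\Omega$. Thus $u=U_k^\mu-U_k^{m|_W}$, and Proposition \ref{known}(b) completes the proof.
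\end{proof}

\begin{corollary}\label{slit}
There exist a bounded domain $\Omega$ satisfying (\ref{hyp}), and a point $z\in\Omega$, such that the evolution with $\rho=1$ and $\eta=\delta_z$ has $T>0$ and $\lambda_1(\Omega_T)>k^2$.
\end{corollary}

\begin{proof}
Let $W=B_{R_k}\setminus\{x:x_N=0,\ |x|\leq R_k/2\}$. This domain is regular. The deleted set has positive capacity and zero measure, so $\lambda_1(W)>k^2=\Lambda(W)$. Theorem \ref{converse} provides $\Omega$, $z$ and $t>0$ with $\Omega_t=W$, and $t=T$ by Theorem \ref{HS}(b). Since $T>0$ and $m(\partial\Omega)=0$, we have $\Lambda(\overline\Omega)=\Lambda(\Omega)>k^2$. If $D_\varepsilon$ is the $\varepsilon$-neighbourhood of $\overline\Omega$, then Rellich's theorem shows that $\lim_{\varepsilon\to0}\lambda_1(D_\varepsilon)\geq\Lambda(\overline\Omega)$. Hence (\ref{hyp}) holds.
\end{proof}

\section{Partial balayage when $\rho$ has large contrast}\label{Ssharp}

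It remains to prove Theorem \ref{range}(b), and by scaling we may assume that $k=1$. We start from a periodic solution of $L\phi=0$ whose positivity set is connected. From that set we cut out a horn which widens exponentially, so that the doubling in (\ref{double}) can occur while the solution stays bounded.

Let $p_1,p_2,p_3$ be unit vectors in $\R^2$ with sum $0$, and define
\[
\phi(x)=-\sum_{j=1}^3\cos(p_j\cdot x),\qquad P=\{\phi>0\}.
\]
Then $L\phi=0$. A function will be called periodic if it has period $2\pi$ in each of the coordinates $\theta_j=p_j\cdot x$ $(j=1,2)$. The next lemma supplies the usual correctors of periodic homogenization, in the factorized form used for perforated domains (cf. \cite{BLP,Van}).

\begin{lemma}\label{corr}
The set $P$ is connected, and $\nabla\phi\neq0$ on $\{\phi=0\}$. Further, there exist $q>0$ and smooth periodic functions $\xi_j,\xi_{ij}$ $(i,j=1,2)$ on $\R^2$ such that, on $\overline P$,
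\begin{equation}\label{cell}
L(\phi\xi_j)+2\partial_j\phi=0,\qquad L(\phi\xi_{ij})+2\partial_i(\phi\xi_j)+\delta_{ij}\phi=q\delta_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi=-\cos\theta_1-\cos\theta_2-\cos(\theta_1+\theta_2)$. Its critical values are $-3$, $1$ and $3/2$. It equals $1$ on the grid of lines where $\theta_1$ or $\theta_2$ is an odd multiple of $\pi$. For fixed $\theta_2$ it is a constant plus a sinusoid in $\theta_1$, so each point of $P$ is joined to this grid by a segment in $P$. Thus $P$ is connected.

Let $Y$ be the image of $P$ in the period torus. This is a smooth domain, on which the positive function $\phi$ spans the Dirichlet kernel of $L$. Hence, for smooth $g$ with $\int_Yg\phi=0$, the equation $Lw=g$ has a smooth solution vanishing on $\partial Y$. We can write $w=\phi\xi$, where $\xi$ extends to a smooth periodic function. This gives $\xi_j$, since $\int_Y\phi\,\partial_j\phi=0$. It also gives $\xi_{ij}$, provided that we replace $q\delta_{ij}$ by the constant $q_{ij}$ for which
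\[
q_{ij}\int_Y\phi=\int_Y\phi^2(\delta_{ij}+\partial_i\xi_j).
\]
The first equation in (\ref{cell}) says that $\dv(\phi^2\nabla(x_j+\xi_j))=0$ in $P$, whence
\[
\sum_{i,j}q_{ij}e_ie_j\int_Y\phi=\min\left\{\int_Y\phi^2|e+\nabla\xi|^2:\xi\text{ smooth and periodic}\right\}\qquad(e\in\R^2),
\]
and $(q_{ij})$ is symmetric. The minimum is positive when $e\neq0$, because $e\cdot x+\xi$ cannot be constant on the connected set $P$. It is also invariant under rotation of $e$ through $2\pi/3$. Thus $q_{ij}=q\delta_{ij}$ for some $q>0$.
\end{proof}

We next describe the horn. Let $n$ be a large integer. The notation $o(1)$ refers to uniform convergence as $n\to\infty$, and all constants are independent of $n$. For $X\in\R^2$ we define
\[
t=X_1+X_2^2/2,\qquad y=X_2e^{2n-X_1},\qquad Q=\{X:-1\leq t\leq n+1,\ |y|\leq2\},
\]
and, with $\beta=1/384$,
\[
G=(1-y^2)^2,\qquad\sigma=\beta e^{2t-4n},\qquad H=e^{-t/2}(G+\sigma),\qquad A=G+H.
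\]
On $Q$ we have $X_2=o(1)$ and $\sigma=o(1)$.

\begin{lemma}\label{horn}
If $n$ is large, then $\Delta A-A\,\Delta H/H\geq\beta$ on $Q\cap\{|y|\leq1\}$.
\end{lemma}

\begin{proof}
Direct calculation shows that
\[
\nabla t\cdot\nabla y=0,\quad\Delta t=1,\quad|\nabla t|^2=1+X_2^2,\quad\Delta y=y,\quad|\nabla y|^2=y^2+e^{4n-2X_1}.
\]
Hence $e^{t/2}\Delta H=\Delta G-G/4+o(1)$ and $\sigma\Delta G=\beta(12y^2-4)+o(1)$, so
\[
\Delta A-A\frac{\Delta H}H=\Delta G-G\frac{\Delta H}H=\frac{\beta(12y^2-4)+G^2/4+o(1)}{G+\sigma}.
\]
If $y^2\geq1/2$, then $12y^2-4\geq2$. If $y^2\leq1/2$, then $G^2/4\geq1/64=6\beta$. In either case the numerator is at least $2\beta+o(1)$, while $0<G+\sigma\leq1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(b)]
We write points of $\R^N$ as $X=(X_1,X_2,X'')$ and regard the functions above as independent of $X''$. (Conditions on $X''$ are omitted when $N=2$.) Let
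\[
\Gamma_r=\{X:0<t<r,\ |y|<1,\ |X''|<r\}\qquad(r=n,n+1).
\]
Let $\vartheta$ be a product of standard cut-off functions of $t$, $y$ and $|X''|$ that equals $1$ on $\Gamma_n$ and has compact support in $\{-1<t<n+1,\ |y|<2,\ |X''|<n+1\}$. Put $V=q\Delta H/H$. There is a constant $C_1\geq1$ such that $K=e^{C_1n}$ is an upper bound on $Q\times\R^{N-2}$ for $1/H$, and for the moduli of $A,H,V,\vartheta$ and their derivatives of order at most $4$. We define
\[
\tau=K^{-4},\qquad\gamma=q\beta/9,\qquad\varepsilon=\gamma\tau^2.
\]
In what follows, $A,H,V,\vartheta$ and their derivatives are evaluated at $X=\tau x$, while $\phi,\xi_j,\xi_{ij}$ are evaluated at $x$, and $L$ acts in the variable $x$.

\medskip\noindent\textit{Step 1: approximate solutions.} For $Z\in\{A,H\}$ let
\[
\widehat Z=Z+\tau\sum_j\xi_j\partial_jZ+\tau^2\sum_{i,j}\xi_{ij}\partial_{ij}Z,\qquad\zeta=\phi-\tau^2V.
\]
Then $\widehat Z-Z$, and the first and second $x$-derivatives of $\widehat Z$, are $O(\tau K)$. In particular, $\widehat Z=(1+o(1))Z$. The product rule gives
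\begin{align*}
L(\phi\widehat Z)={}&\tau\sum_j\{L(\phi\xi_j)+2\partial_j\phi\}\partial_jZ\\
&+\tau^2\sum_{i,j}\{L(\phi\xi_{ij})+2\partial_i(\phi\xi_j)+\delta_{ij}\phi\}\partial_{ij}Z+O(\tau^3K).
\end{align*}
The equations (\ref{cell}) hold throughout the plane up to an error $O(\phi^-)$, and $\phi^-\leq\tau^2K$ where $\zeta>0$. On that set, therefore, $L(\phi\widehat Z)=q\tau^2\Delta Z+O(\tau^3K^2)$. Also, $L(V\widehat Z)=VZ+O(\tau K^2)$ and $L\widehat Z=Z+O(\tau K)$. Hence
\begin{equation}\label{approx}
L((\zeta-j\varepsilon)\widehat Z)=\tau^2\left(q\Delta Z-VZ-j\gamma Z+O(K^{-2})\right)\quad\text{on }\{\zeta>0\}\qquad(j=1,2).
\end{equation}
Let
\[
D=\{x:\tau x\in\Gamma_{n+1},\ \zeta(x)>\varepsilon\},\qquad\psi=(\zeta-\varepsilon)\widehat H.
\]
On $D$ the function $\psi$ is positive and bounded. Since $H\geq1/K$, we see from (\ref{approx}) that $L\psi\leq-\varepsilon/(2K)$ there. Thus $\lambda_1(D)>1$, and the maximum principle for $L$ holds on $D$.

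\medskip\noindent\textit{Step 2: the choice of $\rho$ and $\mu$.} We define $w=\vartheta F(\zeta)\widehat A$, where
\[
F(s)=\begin{cases}0&(s\leq\varepsilon),\\(s-\varepsilon)^2/(4\varepsilon)&(\varepsilon\leq s\leq3\varepsilon),\\s-2\varepsilon&(s\geq3\varepsilon).\end{cases}
\]
Then $w$ is a nonnegative compactly supported $C^{1,1}$ function. Further, $|Lw|\leq C/\varepsilon$, because $\vartheta$, $\zeta$ and $\widehat A$ have uniformly bounded $C^2$ norms in $x$ on the support of $\vartheta$.

We claim that $Lw\geq\varepsilon$ a.e. on $D\cap\tau^{-1}\Gamma_n$. On this set $\vartheta=1$ and $1/K\leq A\leq3$. Where $\zeta>3\varepsilon$, Lemma \ref{horn} and (\ref{approx}) give
\[
Lw\geq\tau^2(9\gamma-6\gamma+o(1))\geq\varepsilon.
\]
Where $\varepsilon<\zeta\leq3\varepsilon$ we have $\phi=o(1)$. Hence $|\nabla\zeta|\geq c$ there, by Lemma \ref{corr}, and almost everywhere
\[
Lw=\frac{|\nabla\zeta|^2\widehat A}{2\varepsilon}+O(1)\geq\frac c{K\tau^2}-C\geq\varepsilon.
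\]
This proves the claim. Now let
\[
\rho=\max\{Lw,\varepsilon\},\qquad\mu=(\rho-Lw)m|_D.
\]
Then $\rho$ has contrast at most $C\tau^{-4}$, and $\supp(\mu)\subset\tau^{-1}(\overline\Gamma_{n+1}\setminus\Gamma_n)$. Also, $Lw\leq\rho-\mu$ on $\R^N$, with equality on $D$. In particular $\F^\rho(\mu)\neq\emptyset$.

\medskip\noindent\textit{Step 3: comparison.} The function $u=u_{k,\rho}^\mu$ is continuous and $Lu\leq\rho-\mu$, so $L(w-3\psi-u)\geq0$ in $D$. At each point of $\partial D$, either $w=0$, or $|y|=1$, or $t=0$. In the last two cases $G\leq H$, whence $\widehat A\leq3\widehat H$ and $w\leq3\psi$. The maximum principle now shows that $u\geq w-3\psi$ in $D$.

By periodicity there is a point $x_0$, within a bounded distance of $\tau^{-1}(4,0,\ldots,0)$, at which $\phi=1$. There $t=4+o(1)$ and $y=o(1)$, so $x_0\in D$ and
\[
u(x_0)\geq A-3H+o(1)=1-2e^{-2}+o(1)>0.
\]
Thus $x_0\in\omega_k^\rho(\mu)$ and
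\[
\mathrm{dist}(x_0,\supp(\mu))\geq(n-5)/\tau=(n-5)e^{4C_1n},
\]
while $\rho$ has contrast at most $Ce^{16C_1n}$. When $\kappa$ is large we obtain the result by taking the greatest $n$ for which $Ce^{16C_1n}\leq\kappa$. For the remaining bounded range of $\kappa$ it suffices to take $\rho=1$ and $\mu=c_k(R_k)\delta_0$, for which $\omega_k^1(\mu)=B_{R_k}$ by \cite[Proposition 5.1]{GS}.
\end{proof}

\end{document}
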